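\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Harm}{Harm}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{introrems}{Remarks}

\title{Amenable groups that act on the line with high transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a two-generator, elementary amenable group of order automorphisms of $\Q$ that is transitive on increasing $k$-tuples for every~$k$. It is therefore dense in $\Homeo_+(\R)$. We then prove a converse, for symbolic flows, to the theorem of Morris on amenable groups that act on the line: every such flow that his theorem allows does occur in the space of actions of a finitely generated amenable group. It follows that the minimal actions of an elementary amenable group need not be classifiable. This answers two questions of Brum, Gilabert Vio and Matte Bon. We also show that every action of a finitely generated free group on the line is a limit of actions with solvable image.
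\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

All actions in this paper preserve order or orientation. D\,W~Morris \cite{Morris} proved that a finitely generated amenable group with a nontrivial action on~$\R$ maps onto~$\Z$. One might hope that this is the first step in a description of all such actions. For finitely generated solvable groups there is a description: a minimal action is either conjugate to an affine one, or it preserves a family of bounded intervals, any two of which are nested or disjoint \cite{BMRTsolv}. The standard example of an action that is far from both types is that of Thompson's group~$F$, and $F$ is now known to be nonamenable \cite{OpenAI}. We show that, nevertheless, amenable groups can act as transitively as $F$ does, and that their actions cannot be classified.

\begin{defn} \
\begin{itemize}
\item A group of automorphisms of a totally ordered set is \emph{highly order-transitive} iff, for every~$k$, it is transitive on the increasing $k$-tuples.
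\item The \emph{elementary amenable} groups form the smallest class that contains all finite groups and all abelian groups, and is closed under subgroups, quotients, extensions and directed unions. They are amenable \cite{Chou}.
\end{itemize}
\end{defn}

\begin{introthm} \label{ThmA}
There is a two-generator, elementary amenable subgroup of\/ $\Aut(\Q,<)$ that is highly order-transitive. It is dense in $\Aut(\Q,<)$ and in $\Homeo_+(\R)$.
\end{introthm}

Morris's theorem has a dynamical form, which goes back to Deroin \cite{Deroin}. The actions of a finitely generated group~$\Gamma$ on~$\R$ without a global fixed point correspond, up to semiconjugacy, to the orbits of a flow on a compact space $\Harm(\Gamma)$. (This is recalled in Section~\ref{HarmSect}.) If $\Gamma$ is amenable, then every minimal set of the flow is a fixed point. We prove that, for flows built from subshifts, there is no other restriction.

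\begin{defn}
A \emph{subshift} is a nonempty closed subset~$X$ of $\{0,1\}^\Z$ with $\sigma X = X$, where $(\sigma x)_n = x_{n-1}$. We call $X$ \emph{sparse} iff each sequence in~$X$ has arbitrarily long blocks of zeros. Equivalently, $\{0\}$ is the only minimal subshift of~$X$.
\end{defn}

\begin{introthm} \label{ThmB}
For each subshift~$X$, there is a two-generator group~$\Gamma_X$ with actions $\varphi_x$ on~$\R$, depending continuously on $x \in X$, such that the following hold.
\begin{enumerate}
\item \label{B-amen} If $X$ is sparse, then $\Gamma_X$ is elementary amenable. Otherwise, $\Gamma_X$ is not amenable.
\item \label{B-trans} If $X$ is sparse and $x \neq 0$, then $\varphi_x$ is highly order-transitive on a countable, dense, invariant subset of\/~$\R$. In particular, it is minimal.
\item \label{B-conj} If $X$ is sparse and $x,y \neq 0$, then $\varphi_x$ is conjugate to~$\varphi_y$ if and only if $y$ is a shift of~$x$.
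\end{enumerate}
\end{introthm}

For a subshift~$X$ that contains~$0$, let $\Sigma(X)$ be the mapping torus of $\sigma|_X$, with the closed orbit through~$0$ collapsed to a point.

\begin{introcor} \label{CorC}
Let $X$ be a subshift that contains~$0$. The following are equivalent:
\begin{enumerate}
\item for some finitely generated amenable group~$\Gamma$, there is a topological embedding of\/ $\Sigma(X)$ in $\Harm(\Gamma)$ that maps orbits onto orbits;
\item $X$ is sparse.
\end{enumerate}
\end{introcor}

\begin{introcor} \label{CorD}
There is a two-generator, elementary amenable group whose minimal actions on~$\R$ are not classifiable: no real-valued Borel function on the space of minimal actions has the conjugacy classes as its fibers.
\end{introcor}

The construction also shows that no finite set of inequalities between the points of an orbit can prevent a group from being solvable.

\begin{introthm} \label{ThmE}
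The group $\Homeo_+(\R)$ has a dense, locally solvable subgroup. Consequently, if\/ $\Phi$ is a finitely generated free group, then:
\begin{enumerate}
\item \label{E-actions} every action of\/~$\Phi$ on~$\R$ is a limit of actions with solvable image;
\item \label{E-orders} for every left-invariant order on~$\Phi$ and every finite set $E \subset \Phi$, some homomorphism from~$\Phi$ to a left-ordered solvable group is strictly increasing on~$E$.
\end{enumerate}
\end{introthm}

\begin{introrems} \
\begin{enumerate}
\item Brum, Gilabert Vio and Matte Bon \cite[Section 1.1]{BGM} asked whether the minimal actions of every finitely generated amenable group are classifiable, noting that this would strengthen Morris's theorem. They also asked this for elementary amenable groups. Corollary~\ref{CorD} answers both questions in the negative. They proved classifiability for finitely generated groups that are virtually solvable or piecewise projective. They also constructed a nonclassifiable group, which is amenable if and only if $F$ is.
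\item Theorems~\ref{ThmA} and~\ref{ThmE} contradict the assertion in \cite{Akhmedov} that a dense subgroup of $\Homeo_+([0,1])$ cannot be elementary amenable. (The result there that a \emph{solvable} subgroup cannot be dense is not affected.) Our proofs of the existence of the dense subgroups, in Sections~\ref{SetSect}--\ref{TransSect}, are short and self-contained.
\item By Theorem~\ref{ThmE}, the nonamenability of~$F$ can be destroyed by an arbitrarily small $C^0$ perturbation of its generators. Theorem~\ref{ThmA} recovers the amenability of the topological groups $\Aut(\Q,<)$ and $\Homeo_+(\R)$. Pestov \cite{Pestov} proved that they are even extremely amenable.
\item A single level of our construction is classical. The group~$W$ of Section~\ref{AmenSect} is a wreath power in the sense of P~Hall \cite{Hall}. Lexicographic actions of this kind appear in the work of Plante \cite{Plante}, Brin \cite{Brin} and Navas \cite{NavasAmen}, and they are studied systematically in \cite{BMRT}. The idea of encoding a subshift in a group of homeomorphisms of the line comes from \cite{MBT,BMRTreal}, where the groups are made of piecewise linear maps. The new step is to embed each level in the next, so that the invariant intervals of every level are destroyed by later levels, and then to make the shift of levels a group element.
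\item We do not settle the question of Navas \cite[Question 5]{NavasList} whether an amenable group with infinitely many left-invariant orders can have an isolated one.
\end{enumerate}
\end{introrems}

\begin{proof}[Proof of Theorems \ref{ThmA} and \ref{ThmB}]
The argument has five steps, each carried out in the section named.
\begin{description}
\item[Section \ref{SetSect}] We write an ordered set $\Omega \cong \Q$ as an increasing union of levels, indexed by~$\Z$. Each level is the free abelian group on the previous one. An automorphism~$c$ of~$\Omega$ shifts the levels.
\item[Section \ref{AmenSect}] A locally solvable group acts on each level, and it is normalized by the groups of the earlier levels. Together with~$c$, these groups generate an elementary amenable group~$G$, which has two generators $a$ and~$c$.
\item[Section \ref{TransSect}] At a sufficiently late level, the least point of a finite set can be moved without disturbing the others. So $G$ is highly order-transitive. This proves Theorem~\ref{ThmA}.
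\item[Section \ref{ProdSect}] The conjugates of~$a$ by even powers of~$c$ commute, and their infinite products converge. So each sequence~$x$ defines an automorphism~$b_x$ of~$\Omega$.
\item[Section \ref{ShiftSect}] The action~$\varphi_x$ is generated by $b_x$ and~$c$. Long blocks of zeros cut it into commuting pieces of~$G$, and their absence rules out an invariant mean. Propositions~\ref{SparseAmen}--\ref{Conjugacy} prove Theorem~\ref{ThmB}. \qedhere
\end{description}
\end{proof}

\section{A tower of ordered sets} \label{SetSect}

\begin{defn} \
\begin{enumerate}
\item For a totally ordered set~$S$, let $\Z[S]$ be the free abelian group with a basis of symbols $\omega^s$, for $s \in S$. The \emph{exponents} of $f \in \Z[S]$ are the elements~$s$ for which $\omega^s$ has a nonzero coefficient in~$f$. Order $\Z[S]$ by letting $f > 0$ iff the coefficient at the largest exponent of~$f$ is positive.
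\item Let $T_0 = \emptyset$ and $T_{j+1} = \Z[T_j]$. Thus $T_1 = \{0\}$, and $T_2 = \Z$, where $1 = \omega^0$. An inclusion $S \subset S'$ of ordered sets induces an inclusion $\Z[S] \subset \Z[S']$ of ordered groups. By induction, we obtain inclusions $T_j \subset T_{j+1}$. Let $T = \bigcup_j T_j$, so that
$$T = \Z[T].$$
(The elements of~$T$ are Cantor normal forms in which negative coefficients are allowed.)
\item The map $u \mapsto \omega^u$ from~$T$ to~$T$ is strictly increasing, and its values are positive. Let $\Omega$ be the direct limit of a two-sided sequence of copies of~$T$ under this map. In other words, $\Omega$ is a totally ordered set with order embeddings $\iota_n \colon T \to \Omega$, for $n \in \Z$, such that
\begin{equation} \label{levels}
\iota_{n-1}(u) = \iota_n(\omega^u) \qquad \text{and} \qquad \Omega = \bigcup_{n \in \Z} \iota_n(T).
\end{equation}
The sets $\iota_n(T)$ increase with~$n$. We call them the \emph{levels} of~$\Omega$.
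\item Define $c \in \Aut(\Omega)$ by $c\bigl(\iota_n(u)\bigr) = \iota_{n+1}(u)$.
\end{enumerate}
\end{defn}

Here and below, $\Aut$ denotes the group of order automorphisms. In particular, elements of $\Aut(T)$ need not be additive.

The ordered group~$T$ has no least positive element: if $f > 0$ has largest exponent~$u$, then $0 < \omega^{u-1} < f$. So $T$ is a countable dense order without endpoints, and the same is true of~$\Omega$. Hence $\Omega \cong \Q$, and we identify the Dedekind completion of~$\Omega$ with~$\R$.

Give $\Aut(\Omega)$ the topology of pointwise convergence on the discrete set~$\Omega$, and give $\Homeo_+(\R)$ the compact-open topology. Extension to the completion is a continuous embedding of $\Aut(\Omega)$ in $\Homeo_+(\R)$, with dense image. A subgroup of $\Aut(\Omega)$ is dense if and only if it is highly order-transitive.

\begin{defn}
For $g \in \Aut(T)$, define $\widehat g \in \Aut(T)$ by
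$$\widehat g \Bigl( \sum_i m_i \, \omega^{u_i} \Bigr) = \sum_i m_i \, \omega^{g(u_i)}.$$
The map $\widehat g$ is additive, and $g \mapsto \widehat g$ is a homomorphism. Write $g^{(j)}$ for the result of applying this operation $j$~times to~$g$. For $n \in \Z$, define $g_{[n]} \in \Aut(\Omega)$ by
$$g_{[n]} \bigl( \iota_{n+j}(u) \bigr) = \iota_{n+j}\bigl( g^{(j)}(u) \bigr) \qquad \text{for $j \ge 0$ and $u \in T$}.$$
\end{defn}

The last formula is consistent with \eqref{levels}, because $\widehat g(\omega^u) = \omega^{g(u)}$. For each~$n$, the map $g \mapsto g_{[n]}$ is an injective homomorphism, and
\begin{equation} \label{lift}
g_{[n]} = \widehat g_{\,[n+1]}, \qquad c \, g_{[n]} \, c^{-1} = g_{[n+1]}.
\end{equation}

\begin{lem} \label{Tiles}
The intervals $A_n = \bigl[ \iota_n(0), \iota_n(1) \bigr)$ partition~$\Omega$, and $c(A_n) = A_{n+1}$. Hence $c$ has no fixed point in~$\R$.
\end{lem}

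\begin{proof}
Since $\iota_n(1) = \iota_{n-1}(0)$, the interval $A_{n-1}$ begins where $A_n$ ends. So it suffices to show that every point $\iota_n(u)$ lies between two points of the form $\iota_m(0)$. On one side, $\iota_n(u) = \iota_{n+1}(\omega^u) > \iota_{n+1}(0)$. For the other, let $e_0 = 0$ and $e_{j+1} = \omega^{e_j}$. By induction, every element of~$T_j$ is less than~$e_j$. Thus, if $u \in T_j$, then $\iota_n(u) < \iota_n(e_j) = \iota_{n-j}(0)$.
\end{proof}

\section{Amenability} \label{AmenSect}

\begin{defn} \
\begin{enumerate}
\item For $u \in T$, let $B_u$ be the set of elements of~$T$ whose exponents are all $\le u$. It is a convex subgroup of~$T$, so we may define $\tau_u \in \Aut(T)$ by
$$\tau_u(f) = \begin{cases} f + \omega^u & \text{if $f \in B_u$}, \\ f & \text{otherwise}. \end{cases}$$
\item Let $W = \langle \tau_u \mid u \in T \rangle$, and let $W_{[n]} = \{\, w_{[n]} \mid w \in W \,\}$.
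\item Let $N = \langle W_{[n]} \mid n \in \Z \rangle$ and $G = \langle N, c \rangle$.
\item Let $a_n = (\tau_0)_{[n]}$ and $a = a_0$. Thus $a_n = c^n a c^{-n}$.
\end{enumerate}
\end{defn}

It is immediate from the definitions that
\begin{equation} \label{natural}
\widehat g \, \tau_u \, \widehat g^{\,-1} = \tau_{g(u)} \qquad \text{for all $g \in \Aut(T)$ and $u \in T$}.
\end{equation}

\begin{lem} \label{WLocSolv}
The group~$W$ is locally solvable.
\end{lem}

\begin{proof}
We show, by induction on~$k$, that $\langle \tau_{u_1}, \ldots, \tau_{u_k} \rangle$ is solvable when $u_1 < \cdots < u_k$. This is clear for $k = 1$. For $k > 1$, the group $H = \langle \tau_{u_1}, \ldots, \tau_{u_{k-1}} \rangle$ is solvable, and it fixes every point outside $B_{u_{k-1}}$. The sets
$$\tau_{u_k}^i (B_{u_{k-1}}) = i \, \omega^{u_k} + B_{u_{k-1}}, \qquad i \in \Z,$$
are pairwise disjoint. So the conjugates of~$H$ by distinct powers of~$\tau_{u_k}$ commute with each other. They generate a solvable normal subgroup with cyclic quotient.
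\end{proof}

\begin{prop} \label{GAmen}
The group~$G$ is elementary amenable.
\end{prop}

\begin{proof}
If $m < n$, then \eqref{lift} shows that each element of~$W_{[m]}$ has the form $\widehat g_{\,[n]}$, with $g \in \Aut(T)$. By \eqref{natural}, it normalizes~$W_{[n]}$. So $W_{[n]}$ is a normal subgroup of $\langle W_{[m]}, \ldots, W_{[n]} \rangle$, and the quotient is a quotient of $\langle W_{[m]}, \ldots, W_{[n-1]} \rangle$. By Lemma~\ref{WLocSolv} and induction on $n - m$, all of these groups are elementary amenable. So is their directed union~$N$. Finally, $c$ normalizes~$N$, by \eqref{lift}, so $G/N$ is cyclic.
\end{proof}

\begin{prop} \label{TwoGen}
The group~$G$ is generated by $a$ and~$c$.
\end{prop}

\begin{proof}
We show, by induction on~$j$, that $(\tau_u)_{[n]} \in \langle a, c \rangle$ for all $u \in T_j$ and all $n \in \Z$. For $j = 1$, we have $u = 0$, and the element is~$a_n$.

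Now let $u = m_1 \omega^{u_1} + \cdots + m_k \omega^{u_k} \in T_{j+1}$, where $u_1 > \cdots > u_k$ are in~$T_j$. Put
$$w = \tau_{u_1}^{m_1} \cdots \tau_{u_k}^{m_k}.$$
Then $w(0) = u$, because the factors act in increasing order of their exponents. By induction, $w_{[n-1]} \in \langle a, c \rangle$. By \eqref{lift} and \eqref{natural},
$$w_{[n-1]} \, a_n \, w_{[n-1]}^{-1} = \bigl( \widehat w \, \tau_0 \, \widehat w^{\,-1} \bigr)_{[n]} = (\tau_u)_{[n]}. \qedhere$$
\end{proof}

\section{Transitivity} \label{TransSect}

The key point is that any finitely many points of~$\Omega$ lie in a common level $\iota_{n-1}(T)$. By \eqref{levels}, they all become basis elements at level~$n$.

\begin{prop} \label{HighTrans}
The group~$N$ is highly order-transitive on~$\Omega$.
\end{prop}

\begin{proof}
Let $p_1 < \cdots < p_k$ and $q_1 < \cdots < q_k$ be points of~$\Omega$. By induction on~$k$, we may assume $p_i = q_i$ for $i \ge 2$. Choose~$n$ so large that we can write
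$$p_i = \iota_n(\omega^{u_i}) \quad \text{for all~$i$}, \qquad q_1 = \iota_n(\omega^v),$$
and let $w = \tau_v \, \tau_{u_1}^{-1}$. Then $w(\omega^{u_1}) = \tau_v(0) = \omega^v$. For $i \ge 2$, we have $u_i > u_1$ and $u_i > v$. So $\omega^{u_i}$ belongs to neither $B_{u_1}$ nor~$B_v$, and is fixed by~$w$. Therefore $w_{[n]}(p_i) = q_i$ for all~$i$.
\end{proof}

Propositions \ref{GAmen}, \ref{TwoGen} and~\ref{HighTrans} establish Theorem~\ref{ThmA}. If we use global translations in place of the maps~$\tau_u$, then we lose exact transitivity, but we gain solvability.

\begin{proof}[Proof of Theorem \ref{ThmE}]
Let $V \subset \Aut(T)$ be the group of all translations $f \mapsto f + t$, with $t \in T$, and let $L = \langle V_{[n]} \mid n \in \Z \rangle$. Each $\widehat g$ is additive, so it normalizes~$V$. Hence $V_{[n]}$ is an abelian normal subgroup of $\langle V_{[m]}, \ldots, V_{[n]} \rangle$. By induction, the latter group is solvable, so $L$ is locally solvable.

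Let $p_1 < \cdots < p_k$ be points of~$\Omega$, and let $J_1 < \cdots < J_k$ be disjoint, nonempty, open intervals of~$\R$. We claim that some element of~$L$ maps $p_i$ into~$J_i$ for every~$i$. This implies that $L$ is dense, because an increasing map that is close to a given homeomorphism on a fine finite grid is uniformly close to it on the convex hull of the grid.

By induction on~$k$, we may assume $p_i \in J_i$ for $i \ge 2$. Choose $q \in J_1 \cap \Omega$. For $i \ge 2$, choose $p_i^-, p_i^+ \in J_i \cap \Omega$ with $p_i^- < p_i < p_i^+$. For large~$n$, we can write
$$p_i = \iota_n(\omega^{u_i}), \qquad p_i^\pm = \iota_n(\omega^{u_i^\pm}), \qquad q = \iota_n(\omega^v).$$
Translation by $\omega^v - \omega^{u_1}$ at level~$n$ takes $p_1$ to~$q$. For $i \ge 2$, it takes $p_i$ to $\iota_n(\omega^{u_i} + \omega^v - \omega^{u_1})$. Since $v$ and~$u_1$ are less than~$u_i$, the leading term here is~$\omega^{u_i}$. So this point lies between $p_i^-$ and~$p_i^+$. The claim follows.

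For \eqref{E-actions}, approximate the images of the free generators by elements of~$L$.

For \eqref{E-orders}, recall that the given order~$\prec$ comes from an action of~$\Phi$ on~$\R$ and a point~$t$, in the sense that $\gamma \prec \lambda$ iff $\gamma t < \lambda t$ (see the proof of \cite[Theorem 6.8]{Ghys}). The finitely many strict inequalities with $\gamma, \lambda \in E$ also hold for a nearby action with solvable image. Order that image lexicographically, by its values on a dense sequence in~$\R$ whose first term is~$t$.
\end{proof}

\begin{rem}
The coefficient group~$\Z$ in Theorem~\ref{ThmA} can be replaced by any nontrivial, finitely generated, amenable, left-ordered group~$H$. Replace $\Z[S]$ with the set of finitely supported functions $S \to H$, compared at the largest point where they differ. Let $\omega^u$ be supported at~$u$, with a fixed positive value. Replace $\langle \tau_u \rangle$ with the copy of~$H$ that acts on~$B_u$ by left multiplication at the coordinate~$u$. The proof of Lemma~\ref{WLocSolv} then gives iterated wreath products of~$H$, which are amenable, and the proofs of the three propositions carry over. So $H$ embeds in a finitely generated, amenable, highly order-transitive group.
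\end{rem}

\section{Infinite products} \label{ProdSect}

\begin{lem} \label{Commute} \
\begin{enumerate}
\item \label{Commute-comm} If $|m - n| \ge 2$, then $a_m$ commutes with~$a_n$.
\item \label{Commute-fix} If $m \ge n + 2$ or $m \le n - j$, then $a_m$ fixes every point of $\iota_n(T_j)$.
\end{enumerate}
In particular, each point of\/~$\Omega$ is moved by only finitely many~$a_m$.
\end{lem}

\begin{proof}
\eqref{Commute-comm} Suppose $m \le n - 2$, and let $g = \tau_0^{(n-1-m)}$. Then $g$ is additive, so $g(0) = 0$. Since $a_m = \widehat g_{\,[n]}$, the conclusion follows from \eqref{natural}.

\eqref{Commute-fix} If $m \ge n + 2$, then every point of $\iota_n(T)$ has the form $\iota_m(\omega^v)$, where $v$ is itself a basis element. So $v > 0$. Hence $\omega^v \notin B_0$, and $a_m$ fixes the point.

If $g \in \Aut(T)$ fixes a subset~$S$ pointwise, then $\widehat g$ fixes $\Z[S]$ pointwise. Starting from $T_0 = \emptyset$, we see that $\tau_0^{(i)}$ fixes $T_i$ pointwise for every~$i$. Take $i = n - m \ge j$.
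\end{proof}

\begin{defn}
For $z \in \Z^\Z$, let
$$b_z = \prod_{n \in \Z} a_{2n}^{z_n} \in \Aut(\Omega).$$
\end{defn}

This makes sense by Lemma~\ref{Commute}. Indeed, commuting permutations preserve each other's fixed sets, so all but finitely many of the~$a_{2n}$ act trivially on any given orbit of $\langle a_{2n} \mid n \in \Z \rangle$. It follows that $z \mapsto b_z$ is a continuous homomorphism from~$\Z^\Z$, with the product topology, to $\Aut(\Omega)$. By \eqref{lift}, and by Lemma~\ref{Commute}\eqref{Commute-fix} applied to $T_2 = \Z$, we have
\begin{equation} \label{bz}
c^2 b_z c^{-2} = b_{\sigma z} \qquad \text{and} \qquad b_z \bigl( \iota_{2n}(i) \bigr) = \iota_{2n}(i + z_n) \quad \text{for $i, n \in \Z$}.
\end{equation}
Also, $\iota_{2n}(i) = \iota_{2n+2}(\omega^{\omega^i})$, and $\omega^{\omega^i}$ is larger than every integer. Therefore
\begin{equation} \label{separated}
\text{every point of $\iota_{2n+2}(\Z)$ is less than every point of $\iota_{2n}(\Z)$.}
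\end{equation}

\begin{lem} \label{Closed}
The map $z \mapsto b_z$ is an isomorphism of topological groups from~$\Z^\Z$ onto a closed subgroup of\/ $\Homeo_+(\R)$.
\end{lem}

\begin{proof}
The map is continuous, and it is injective by \eqref{bz}. So it suffices to show that if $b_{z^k}$ converges to a homeomorphism~$g$, then the sequence $(z^k)$ converges.

Fix~$n$. By \eqref{bz},
$$\iota_{2n}(z^k_n) \to g\bigl( \iota_{2n}(0) \bigr) \qquad \text{and} \qquad \iota_{2n}(z^k_n + 1) \to g\bigl( \iota_{2n}(1) \bigr).$$
If a subsequence of $(z^k_n)_k$ tended to $\pm\infty$, then both limits would be the supremum of $\iota_{2n}(\Z)$, or both would be its infimum. This is impossible, because $g$ is injective. So $(z^k_n)_k$ is bounded, and the first limit shows that it is eventually constant.
\end{proof}

\begin{lem} \label{Generate}
Suppose $x \in \{0,1\}^\Z$ is nonzero and has arbitrarily long blocks of zeros. Then the shifts of~$x$ generate a dense subgroup of\/~$\Z^\Z$.
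\end{lem}

\begin{proof}
Let $M$ be the closure of that subgroup. Since $x \neq 0$, there are arbitrarily long blocks of zeros next to an entry~$1$. Taking a limit of shifts, we find $y \in M$ such that $y_0 = 1$, and $y$ vanishes either at all negative integers or at all positive integers. By symmetry, assume the former.

Identify $z \in \Z^\Z$ with the formal series $\sum z_n t^n$, so $\sigma$ is multiplication by~$t$. Then $y$ is a unit of $\Z[[t]]$. The products of~$y$ with the truncations of~$y^{-1}$ belong to~$M$, and they converge to~$1$. So $M$ contains every Laurent polynomial, and these are dense.
\end{proof}

\section{The group of a subshift} \label{ShiftSect}

\begin{defn}
For a subshift~$X$, let $\Gamma_X$ be the subgroup of $\prod_{x \in X} \Aut(\Omega)$ that is generated by
$$\mathbf b = (b_x)_{x \in X} \qquad \text{and} \qquad \mathbf c = (c)_{x \in X}.$$
Let $\varphi_x$ be the projection to the coordinate~$x$, regarded as an action on~$\Omega$ and on~$\R$.
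\end{defn}

The action $\varphi_x$ depends continuously on~$x$, and \eqref{bz} gives
\begin{equation} \label{equivariant}
\varphi_{\sigma x}(\gamma) = c^2 \, \varphi_x(\gamma) \, c^{-2} \qquad \text{for all $\gamma \in \Gamma_X$}.
\end{equation}

\begin{prop} \label{SparseAmen}
If $X$ is sparse, then $\Gamma_X$ is elementary amenable.
\end{prop}

\begin{proof}
Let $\mathbf b_j = \mathbf c^j \, \mathbf b \, \mathbf c^{-j}$. These elements generate a normal subgroup with cyclic quotient. That subgroup is a directed union of conjugates of the groups $H_k = \langle \mathbf b_0, \ldots, \mathbf b_k \rangle$. So it suffices to show that each~$H_k$ is elementary amenable.

Fix~$k$. There is an integer~$\ell$, such that any $\ell$ consecutive entries of any sequence in~$X$ include $k+1$ consecutive zeros. (Otherwise, by compactness, some sequence in~$X$ would have no $k+1$ consecutive zeros.) For $x \in X$, let
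$$S_x = \{\, 2n + j \mid x_n = 1, \ 0 \le j \le k \,\}.$$
If $x_{n-k} = \cdots = x_n = 0$, then $2n \notin S_x$. So each maximal interval of integers in~$S_x$ has fewer than $2\ell$ elements. Call these intervals the \emph{runs} of~$S_x$.

Let $\Phi$ be the free group on $s_0, \ldots, s_k$, and define $\pi \colon \Phi \to H_k$ by $\pi(s_j) = \mathbf b_j$. For each run~$I$ of~$S_x$, define a homomorphism $\rho_{x,I} \colon \Phi \to G$ by
$$\rho_{x,I}(s_j) = \prod \{\, a_{2n+j} \mid x_n = 1, \ 2n + j \in I \,\}.$$
Distinct runs are at distance at least~$2$. By Lemma~\ref{Commute}, the images of the corresponding homomorphisms commute, and
\begin{equation} \label{runs}
\varphi_x\bigl( \pi(w) \bigr) = \prod_I \rho_{x,I}(w) \qquad \text{for all $w \in \Phi$}.
\end{equation}
To see this, note that the product over any finite set of runs is a homomorphism. As the finite set increases, these homomorphisms converge to $\varphi_x \circ \pi$ on the generators, hence on all of~$\Phi$.

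After conjugation by a power of~$c$, the homomorphism $\rho_{x,I}$ sends each~$s_j$ to the product of a set of commuting elements from $\{a_0, \ldots, a_{2\ell}\}$. So, as $x$ and~$I$ vary, there are only finitely many homomorphisms up to conjugacy, say $\rho_1, \ldots, \rho_r$. By \eqref{runs}, the intersection of their kernels is contained in the kernel of~$\pi$. Hence $H_k$ is a quotient of a subgroup of~$G^r$, and Proposition~\ref{GAmen} applies.
\end{proof}

The converse comes from the same conflict between invariant measures and wandering sets that drives the argument of \cite{Morris}.

\begin{prop} \label{NotAmen}
If $X$ is not sparse, then $\Gamma_X$ is not amenable.
\end{prop}

\begin{proof}
There are $x \in X$ and $\ell \ge 1$, such that any $\ell$ consecutive entries of~$x$ include a~$1$. If $\Gamma_X$ is amenable, then there is a finitely additive probability measure~$\mu$, defined on all subsets of~$\Omega$, that is invariant under $b_x$ and~$c$. Let
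$$D = \bigcup \{\, A_{2n} \mid x_n = 1 \,\}.$$
If $x_n = 1$, then \eqref{bz} shows that $b_x^i(A_{2n}) = \bigl[ \iota_{2n}(i), \iota_{2n}(i+1) \bigr)$. By \eqref{separated}, the sets $b_x^i(D)$ are pairwise disjoint, so $\mu(D) = 0$.

On the other hand, every integer has the form $2n + j$, with $x_n = 1$ and $0 \le j < 2\ell$. By Lemma~\ref{Tiles}, the sets $c^j(D)$ with $0 \le j < 2\ell$ cover~$\Omega$. So $\mu(\Omega) = 0$, which is a contradiction.
\end{proof}

\begin{prop} \label{SparseTrans}
If $X$ is sparse and $x \in X \smallsetminus \{0\}$, then $\varphi_x(\Gamma_X)$ is highly order-transitive on~$\Omega$.
\end{prop}

\begin{proof}
The closure of $\varphi_x(\Gamma_X)$ in $\Aut(\Omega)$ contains~$c$, and it contains $b_{\sigma^n x}$ for all~$n$. By Lemma~\ref{Generate}, it contains every~$b_z$, so it contains~$a$. Hence it contains~$G$, which is dense, by Propositions \ref{TwoGen} and~\ref{HighTrans}.
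\end{proof}

\begin{prop} \label{Conjugacy}
Suppose $X$ is sparse, $x, y \in X \smallsetminus \{0\}$, and $h \in \Homeo_+(\R)$. Then $h$ conjugates $\varphi_x$ to~$\varphi_y$ if and only if $y = \sigma^k x$ and $h = c^{2k}$ for some $k \in \Z$.
\end{prop}

\begin{proof}
One direction is \eqref{equivariant}. For the other, suppose $h$ commutes with~$c$, and $h b_x h^{-1} = b_y$. Then $h \, b_{\sigma^n x} \, h^{-1} = b_{\sigma^n y}$ for all~$n$. By Lemmas \ref{Closed} and~\ref{Generate}, the elements $b_{\sigma^n x}$ generate a dense subgroup of the closed group $\{\, b_z \mid z \in \Z^\Z \,\}$, and so do the elements $b_{\sigma^n y}$. Therefore $h$ normalizes this closed group. It induces an automorphism~$\alpha$ of the topological group~$\Z^\Z$, which commutes with~$\sigma$ and takes $x$ to~$y$.

A continuous homomorphism $\Z^\Z \to \Z$ has an open kernel, so it is a finite linear combination of coordinates. Applying this to the zeroth coordinate of~$\alpha$, we see that $\alpha$ is multiplication by an element of $\Z[t, t^{-1}]$. The same holds for~$\alpha^{-1}$. The units of this ring are $\pm t^k$, so $y = \pm \sigma^k x$. The sign is positive, because $x$ and~$y$ are nonzero and have nonnegative entries.

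Now $c^{-2k} h$ centralizes $\varphi_x(\Gamma_X)$. This group is dense in $\Homeo_+(\R)$, by Proposition~\ref{SparseTrans}, and $\Homeo_+(\R)$ has trivial center. So $h = c^{2k}$.
\end{proof}

\section{The space of harmonic actions} \label{HarmSect}

For an action~$\varphi$ on~$\R$ and $t \in \R$, define an action $\varphi^t$ by $\varphi^t(\gamma)(s) = \varphi(\gamma)(s + t) - t$. The proof of Corollary~\ref{CorC} uses the following known facts. They come from \cite{DKNP, BMRT, BMRTreal}, and are collected in \cite[Sections 2.3 and 2.4]{BGM}. Part~\eqref{Harm-Morris} is the dynamical form of Morris's theorem.

\begin{thm} \label{HarmFacts}
Let\/ $\Gamma$ be a finitely generated group, and let $\mathcal R$ be the space of its actions on~$\R$ without a global fixed point. There is a compact subset $\Harm(\Gamma)$ of~$\mathcal R$, invariant under the flow $\varphi \mapsto \varphi^t$, and a continuous retraction $r \colon \mathcal R \to \Harm(\Gamma)$, with the following properties.
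\begin{enumerate}
\item \label{Harm-min} If $\varphi$ is minimal, then $r(\varphi)$ is conjugate to~$\varphi$ by a homeomorphism that fixes~$0$. Two minimal actions have the same image under~$r$ if and only if they are conjugate by such a homeomorphism.
\item \label{Harm-fix} The point $r(\varphi)$ is fixed by the flow if and only if $\varphi$ is semiconjugate to an action by translations.
\item \label{Harm-Morris} If\/ $\Gamma$ is amenable, then every minimal closed invariant subset of the flow is a fixed point.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Corollary \ref{CorC}]
If $X$ is not sparse, then it has a minimal subshift other than~$\{0\}$. The mapping torus of that subshift is a minimal subset of $\Sigma(X)$ that is not a point. Theorem~\ref{HarmFacts}\eqref{Harm-Morris} rules out an embedding.

Now suppose $X$ is sparse, so $\Gamma_X$ is amenable. By Lemma~\ref{Tiles}, we may choose the identification with~$\R$ so that $c(s) = s - \frac12$. Then \eqref{equivariant} says that $\varphi_{\sigma x} = \varphi_x^1$. So the continuous map
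$$\Theta \colon X \times \R \to \Harm(\Gamma_X), \qquad \Theta(x,t) = r(\varphi_x^t),$$
descends to the mapping torus, in which $(x, t+1)$ is identified with $(\sigma x, t)$.

The action $\varphi_0$ is by translations. So $\Theta(0,t)$ is independent of~$t$, and it is a fixed point of the flow. Thus $\Theta$ descends to $\Sigma(X)$.

For $x \neq 0$, the action $\varphi_x$ is minimal, and it is not semiconjugate to an action by translations, by Proposition~\ref{SparseTrans}. So $\Theta(x,t)$ is not a fixed point. If $h$ fixes~$0$ and conjugates $\varphi_x$ to $\psi = r(\varphi_x)$, then $\Theta(x,t) = \psi^{h(t)}$, by Theorem~\ref{HarmFacts}\eqref{Harm-min}. Hence $\Theta$ maps orbits onto orbits.

Finally, suppose $\Theta(x,t) = \Theta(y,s)$, with $x, y \neq 0$. Then some conjugacy from $\varphi_x$ to~$\varphi_y$ takes $t$ to~$s$. By Proposition~\ref{Conjugacy}, we have $(y,s) = (\sigma^k x, t - k)$ for some~$k$. So $\Theta$ is injective on the compact space $\Sigma(X)$, and is therefore an embedding.
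\end{proof}

Corollary~\ref{CorD} does not depend on Theorem~\ref{HarmFacts}. It follows from an explicit example.

\begin{eg}
Define $x \in \{0,1\}^\Z$ by letting $x_n = 1$ iff $n \ge 0$ and the base~$3$ expansion of~$n$ has no digit~$2$. Let $X$ be the closure of the orbit of~$x$. Then $\Gamma_X$ is elementary amenable, and its minimal actions on~$\R$ are not classifiable.
\end{eg}

\begin{proof}
We have $x_n = 0$ whenever $n$ is congruent modulo $3^{k+1}$ to an integer in $[\,2 \cdot 3^k, 3^{k+1})$. So any $2 \cdot 3^{k+1}$ consecutive entries of~$x$ include $3^k$ consecutive zeros. The same holds for each sequence in~$X$. Hence $X$ is sparse, and $\Gamma_X$ is elementary amenable.

The sequence~$x$ is not periodic, and $x_{n + 3^k} = x_n$ whenever $|n| < 3^k/2$. So $x$ is a limit of distinct shifts of itself. Therefore $X$ has no isolated points, and its countable subsets are meager.

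Suppose $e$ is a real-valued Borel function on the space of minimal actions of~$\Gamma_X$, whose fibers are the conjugacy classes. By Theorem~\ref{ThmB}, the function $y \mapsto e(\varphi_y)$ is a Borel function on $X \smallsetminus \{0\}$, whose fibers are the orbits of~$\sigma$. Since $\sigma$ has a dense orbit, the topological zero-one law \cite[Theorem 8.46]{Kechris} implies that this function is constant on a comeager set. But each of its fibers is countable, hence meager. This contradiction shows that $e$ cannot exist.
\end{proof}

\end{document}
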